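\documentclass{amsart}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\ka}{\varkappa}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbb{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

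\title[A Short Proof of Positivity]{Laplacians on Metric Graphs:
A Short Proof of Positivity for Resolvents and Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Kostrykin and Schrader
on the positivity of Green's functions and heat semigroups of Laplace
operators on metric graphs. It consists of variation of constants on an
interval and one geometric series of matrices with nonnegative entries. Local
and non-local boundary conditions are treated together, and tadpoles need not
be excluded. The same setting also yields their two bounds on the negative
spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the positivity theorem
of Kostrykin and Schrader \cite[Theorems 4.6, 5.1, and 6.3]{KS}. That theorem
concerns a self-adjoint Laplace operator $\Delta$ on a finite connected metric
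graph. It asserts that the kernel of $(-\Delta+\ka^2)^{-1}$ is everywhere
positive for all large $\ka$ in two situations: when the boundary conditions
are strictly positive, and when they are locally strictly positive and the
graph has no tadpoles (see Definition \ref{def:pos} below). For positive
boundary conditions on a graph without internal edges the kernel is
nonnegative. In all three cases the heat semigroup preserves positivity.

We will obtain all of these statements from a single argument (Theorems
\ref{thm:green} and \ref{thm:heat}). The restrictions on tadpoles and on
internal edges both disappear.

The difficulty in \cite{KS} is one of signs. Green's function is expanded
there into a sum over walks, weighted by products of entries of the scattering
matrix $\fS(\ii\ka)$. The hypothesis, however, controls the signs in
$\1+\fS(\ii\ka)$, and reflections may carry negative weights. One therefore
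has to identify the dominant walks, combine them in groups of four, and compare
these groups with the remainder. We apply the hypothesis instead at the
slightly larger parameter
\[
\mu=\ka\coth(\ka a),
\]
where $a$ is the length of a shortest edge. This leads to a series with no
negative terms, so that no terms need to be compared.

For later work on the resolvent approach, including non-self-adjoint boundary
conditions, see \cite{KPS}, \cite{HM}. Conditions of Robin type are treated in
\cite{BFN}. The usual route to positivity is now through quadratic forms
\cite{CM}, \cite{KKVW}, \cite{SV}, \cite{Kurasov}. It also gives necessary
conditions and does not mind tadpoles, so our contribution is the proof
rather than the added generality. To reach the theorem of \cite{KS} along that
route one identifies the closed form of $-\Delta$ \cite{Kuchment}, translates
the hypothesis on $\fS$ into lattice properties of its boundary part, and
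applies the Beurling--Deny criterion \cite{Ouh}. Strict positivity then takes
an irreducibility argument and a passage from almost all points to all points.
None of these steps is needed here.

Our tools are classical. Formula \eqref{eq:krein} below is an instance of
Krein's resolvent formula relative to the Dirichlet operator (for graphs see,
e.g., \cite{Pankrashkin}). Geometric series of positive operators underlie the
regular splittings of matrix analysis \cite{Varga} and the positive version
\cite{GT} of Greiner's perturbation of boundary conditions \cite{Greiner}. The
point of this note is that, after the shift from $\ka$ to $\mu$, the hypothesis
of \cite{KS} is exactly what such a series requires. We are not aware of an
earlier use of this observation.

The proof occupies Sections \ref{sec:resolvent} and \ref{sec:heat}. For
completeness, Section \ref{sec:eigen} derives the two bounds of \cite{KS} on
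the negative spectrum, using ideas from \cite{Kuchment}, \cite{BL}, and
\cite{Hussein}. Section \ref{sec:example} illustrates the series for standard
boundary conditions.

\section{Basic Structures}\label{sec:basic}

This section fixes the notation, which largely agrees with that of \cite{KS}.

Let $\cG$ be a finite connected graph with vertex set $V$, internal edges
$\cI$, and external edges $\cE$. Multiple edges and tadpoles (loops) are
allowed. An internal edge $i$ is identified with $I_i=[0,a_i]$,
$0<a_i<\infty$, and an external edge $e$ with $I_e=[0,\infty)$. We put
$a=\min_{i\in\cI}a_i$, and $a=1$ if $\cI=\emptyset$. Let $X$ be the disjoint
union of these intervals, endpoints included, and let
\[
\cH=L^2(X),\qquad \cD=\bigoplus_{j\in\cE\cup\cI}H^2(I_j).
\]

Every edge $j$ has an \emph{end} $(j,-)$ at $x=0$, and an internal edge $i$ has
a second end $(i,+)$ at $x=a_i$. Each end is attached to one vertex. Denote the
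set of ends by $\cP$ and put $\cK=\C^{\cP}$. Then $\cK=\bigoplus_{v\in V}\cL_v$,
where $\cL_v$ collects the coordinates of the ends attached to $v$. For
$\psi\in\cD$ let $\ul\psi\in\cK$ be the vector of its values at the ends. Let
$\ul\psi'\in\cK$ be the vector of its inward derivatives, that is, $\psi_j'(0)$
at $(j,-)$ and $-\psi_i'(a_i)$ at $(i,+)$.

Let $A$ and $B$ be matrices on $\cK$ such that $(A,B):\cK\oplus\cK\to\cK$ is
onto and $AB^\dagger=BA^\dagger$. The Laplace operator $\Delta$ acts by
$\psi\mapsto\psi''$ on those $\psi\in\cD$ which satisfy
\begin{equation}\label{eq:bc}
A\ul\psi+B\ul\psi'=0.
\end{equation}
These operators are precisely the self-adjoint realizations of the second
derivative on the edges \cite{KS99}. The operator $\Delta$ depends on $A$ and
$B$ only through the maximal isotropic subspace $\cM=\Ker(A,B)$, which
determines them up to a common invertible left factor. The same is true of
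\[
\fS(\sk)=-(A+\ii\sk B)^{-1}(A-\ii\sk B).
\]
Since $(A+\ii B)(A+\ii B)^\dagger=AA^\dagger+BB^\dagger$ is invertible, the
polynomial $\det(\mu B-A)$ does not vanish identically. Hence
\begin{equation}\label{eq:N}
N(\mu):=(\mu B-A)^{-1}B=\frac{1}{2\mu}\bigl(\1+\fS(\ii\mu)\bigr)
\end{equation}
is defined for all large $\mu>0$, and its entries are rational functions of
$\mu$.

The boundary conditions are \emph{local} if $A$ and $B$ can be chosen block
diagonal with respect to $\bigoplus_v\cL_v$. In this case $\fS$ is block
diagonal too, with blocks $\fS_v$. For a matrix $C$, the notation
$C\succcurlyeq0$ means that all entries are nonnegative, and $C\succ0$ that all
are positive.

\begin{definition}[{\cite[Definition 4.4]{KS}}]\label{def:pos}
The subspace $\cM$ is
\begin{itemize}
\item[(i)] \emph{positive} if $\1+\fS(\ii\mu)\succcurlyeq0$ for all large $\mu$;
\item[(ii)] \emph{strictly positive} if $\1+\fS(\ii\mu)\succ0$ for all large
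$\mu$;
\item[(iii)] \emph{locally strictly positive} if the boundary conditions are
local and $\1+\fS_v(\ii\mu)\succ0$ for all $v\in V$ and all large $\mu$.
\end{itemize}
\end{definition}

Each of (ii) and (iii) implies (i). By \eqref{eq:N}, all three are conditions
on the signs of the entries of $N(\mu)$.

\section{The Resolvent: Positivity of Green's Function}\label{sec:resolvent}

The central statement is the following.

\begin{theorem}\label{thm:green}
Let $\cM$ be positive. Then, for all sufficiently large $\ka$, the resolvent
$(-\Delta+\ka^2)^{-1}$ exists and has a continuous integral kernel
$r(x,y)\geq0$ on $X\times X$. If $\cM$ is strictly positive or locally
strictly positive, then, for all sufficiently large $\ka$, we have $r(x,y)>0$
at every point of $X\times X$.
\end{theorem}

We prepare the proof by solving the Dirichlet problem on each edge. Fix
$\ka>0$. To each end $p$ we assign a function $u_p\geq0$ on $X$. It vanishes
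on all other edges, and on the edge of $p$ it is given by
\[
u_{(e,-)}(x)=\e^{-\ka x},\qquad
u_{(i,-)}(x)=\frac{\sinh(\ka(a_i-x))}{\sinh(\ka a_i)},\qquad
u_{(i,+)}(x)=\frac{\sinh(\ka x)}{\sinh(\ka a_i)}
\]
for $e\in\cE$ and $i\in\cI$. These functions form a basis of the solutions of
$u''=\ka^2u$ in $\cH$. For $u=\sum_pc_pu_p$ we have $\ul u=c$ and
$\ul u'=-\Lambda c$, where the matrix $\Lambda$ has one diagonal block for each
edge:
\begin{equation}\label{eq:Lambda}
\Lambda_e=\ka,\qquad
\Lambda_i=\frac{\ka}{\sinh(\ka a_i)}
\begin{pmatrix}\cosh(\ka a_i)&-1\\-1&\cosh(\ka a_i)\end{pmatrix}.
\end{equation}
Finally, put $w(x)=\ka^{-1}\sinh(\ka x)$ and
\[
r_0(x,y)=w(\min\{x,y\})\,u_{(j,-)}(\max\{x,y\})\geq0
\qquad\text{for } x,y\in I_j,
\]
with $r_0(x,y)=0$ for points on different edges.

\begin{lemma}\label{lem:edge}
For $\varphi\in\cH$ and $c\in\cK$ there is exactly one $\psi\in\cD$ with
$-\psi''+\ka^2\psi=\varphi$ and $\ul\psi=c$, namely
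\begin{equation}\label{eq:psi}
\psi(x)=\int_Xr_0(x,y)\varphi(y)\,dy+\sum_{p\in\cP}c_pu_p(x).
\end{equation}
It satisfies $\ul\psi'=b-\Lambda c$, where $b_p=\int_Xu_p\varphi$.
\end{lemma}

\begin{proof}
In view of the properties of the $u_p$, it is enough to verify that
\eqref{eq:psi} is a solution with $\ul\psi'=b$ when $c=0$. Fix an edge $j$,
write $u=u_{(j,-)}$, and let $a_j=\infty$ if $j$ is external. On this edge
\[
\psi(x)=u(x)\int_0^xw\varphi+w(x)\int_x^{a_j}u\varphi,\qquad
\psi'(x)=u'(x)\int_0^xw\varphi+w'(x)\int_x^{a_j}u\varphi .
\]
The Wronskian $w'u-wu'$ is constant and equals $1$ at $x=0$. Hence
$\psi''=\ka^2\psi-\varphi$. We read off $\psi(0)=0$ and $\psi'(0)=b_{(j,-)}$.
If $j$ is internal, then $u(a_j)=0$ and $-u'(a_j)w=u_{(j,+)}$, so
$\psi(a_j)=0$ and $-\psi'(a_j)=b_{(j,+)}$. If $j$ is external, then
$0\leq r_0(x,y)\leq\e^{-\ka|x-y|}/(2\ka)$ on this edge. Thus $r_0$ defines a
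bounded operator on $\cH$, both $\psi$ and $\psi''$ are square integrable, and
$\psi\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Set
\[
\mu=\ka\coth(\ka a),\qquad N=N(\mu),\qquad D=\mu\1-\Lambda,
\]
where $\Lambda$ is still taken at $\ka$. By \eqref{eq:Lambda} the diagonal
entries of $\Lambda$ lie in $[\ka,\mu]$, so those of $D$ lie between $0$ and
$\mu-\ka=\ka\e^{-\ka a}/\sinh(\ka a)$. The only nonzero off-diagonal entries of
$D$ are
\begin{equation}\label{eq:Dpq}
D_{pq}=\frac{\ka}{\sinh(\ka a_i)}>0,\qquad
\text{$p$ and $q$ the two ends of $i\in\cI$.}
\end{equation}
Thus $D\succcurlyeq0$, and $D$ decays exponentially as $\ka\to\infty$. The
matrix $N$ grows at most polynomially, because it is rational in $\mu$ and
$\mu/\ka\to1$. For all large $\ka$ we therefore have $\|ND\|<1$ and, by
hypothesis, $N\succcurlyeq0$. Consequently
\begin{equation}\label{eq:series}
\Gamma:=(\1-ND)^{-1}N=\sum_{n=0}^\infty(ND)^nN\succcurlyeq0.
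\end{equation}

The boundary condition \eqref{eq:bc} can be written as
$(\mu B-A)\ul\psi=B(\mu\ul\psi+\ul\psi')$, that is, as
\begin{equation}\label{eq:fixed}
\ul\psi=N(\mu\ul\psi+\ul\psi').
\end{equation}
For the function \eqref{eq:psi} this reads $c=N(Dc+b)$, which holds if and only
if $c=\Gamma b$. So for every $\varphi\in\cH$ the equation
$(-\Delta+\ka^2)\psi=\varphi$ has exactly one solution. By \eqref{eq:psi} the
solution operator is bounded and has the continuous kernel
\begin{equation}\label{eq:krein}
r(x,y)=r_0(x,y)+\sum_{p,q\in\cP}u_p(x)\,\Gamma_{pq}\,u_q(y).
\end{equation}
Every term is nonnegative, which proves the first assertion.

At each point of $X$, endpoints included, at least one $u_p$ is positive. The
second assertion will therefore follow from $\Gamma\succ0$. If $\cM$ is
strictly positive, then $\Gamma_{pq}\geq N_{pq}>0$ for large $\ka$. If $\cM$ is
locally strictly positive and $\ka$ is large, then $N_{pq}>0$ whenever $p$ and
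$q$ are attached to the same vertex. Given ends $p$ and $q$ at different
vertices, choose a path of internal edges from the vertex of $p$ to that of
$q$. Let its $k$-th edge, $1\leq k\leq n$, run from the end $p_k$ to the end
$q_k$. Keeping a single product from the $n$-th term of \eqref{eq:series} and
using \eqref{eq:Dpq}, we obtain
\[
\Gamma_{pq}\geq
N_{pp_1}D_{p_1q_1}N_{q_1p_2}\cdots D_{p_nq_n}N_{q_nq}>0.\qedhere
\]
\end{proof}

\begin{remark}
With the choice $\mu=\ka$ the matrix $D$ would have the negative diagonal
entries $\ka-\ka\coth(\ka a_i)$. When $\cI\neq\emptyset$, our $\mu$ is the
smallest number for which $D\succcurlyeq0$.
\end{remark}

\begin{remark}
The assumptions on $A$ and $B$ made in Section \ref{sec:basic} entered only
through $\det(\mu B-A)\not\equiv0$. Theorem \ref{thm:green} and its proof
remain valid for all boundary conditions with this property, self-adjoint or
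not.
\end{remark}

\section{Positivity of the Heat Semigroup}\label{sec:heat}

As in \cite{KS}, we pass from the resolvent to the semigroup by Euler's
formula.

\begin{theorem}\label{thm:heat}
Let $\cM$ be positive; in particular, $\cM$ may be strictly positive or locally
strictly positive. Then $\e^{t\Delta}\varphi\geq0$ for all $t>0$ and all
$\varphi\in\cH$ with $\varphi\geq0$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:green} the spectrum of $-\Delta$ is bounded from below. On
this spectrum $(1+t\lambda/n)^{-n}$ converges boundedly to $\e^{-t\lambda}$, so
the spectral theorem gives
\[
\e^{t\Delta}\varphi=\lim_{n\to\infty}
\Bigl[\frac nt\Bigl(-\Delta+\frac nt\Bigr)^{-1}\Bigr]^n\varphi
\qquad\text{in }\cH.
\]
For large $n$ the functions on the right are nonnegative by Theorem
\ref{thm:green}. Hence so is their limit.
\end{proof}

This completes the proof of Theorems 4.6, 5.1, and 6.3 of \cite{KS}.

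\section{Negative Eigenvalues}\label{sec:eigen}

In this section $\cM$ need not be positive. Let $n_+(\cM)$ be the number of
positive eigenvalues of $AB^\dagger$, counted with multiplicity, and let $P$ be
the orthogonal projection onto $\Ran B^\dagger=(\Ker B)^\perp$. Following
Kuchment \cite{Kuchment}, put
\[
L=(B|_{\Ran B^\dagger})^{-1}AP .
\]
This is well defined, since $AB^\dagger=BA^\dagger$ implies
$\Ran AP\subset\Ran B$. We have $L=PLP$ and $BL=AP$, whence
$\langle B^\dagger\chi,LB^\dagger\chi\rangle=\langle\chi,AB^\dagger\chi\rangle$
for all $\chi\in\cK$. As $B^\dagger$ maps $\cK$ onto $\Ran P$, it follows that
$L$ is self-adjoint and has exactly $n_+(\cM)$ positive eigenvalues. We write
$L_+$ for its positive part. Moreover, for $c,c'\in\cK$,
\begin{equation}\label{eq:PL}
Ac+Bc'=0\quad\Longleftrightarrow\quad c=Pc\ \text{ and }\ Pc'=-Lc.
\end{equation}
Indeed, the right side gives $Ac+Bc'=(AP-BL)c=0$, and both sides define
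subspaces of $\cK\oplus\cK$ of dimension $\dim\cK$.

\begin{theorem}[{\cite[Theorems 3.7 and 3.10]{KS}}]\label{thm:eigen}
(i) The negative spectrum of $-\Delta$ consists of at most $n_+(\cM)$
eigenvalues, counted with multiplicity. If $\cI=\emptyset$, their number equals
$n_+(\cM)$.

(ii) If $\cI\neq\emptyset$, then $-\Delta\geq-s^2$, where $s\geq0$ is
determined by $s\tanh(as/2)=\|L_+\|$.
\end{theorem}

\begin{proof}
Let $\ka>0$. By Lemma \ref{lem:edge} the equation
$(-\Delta+\ka^2)\psi=\varphi$ is equivalent to the square linear system
$(B\Lambda-A)c=Bb$. Hence $-\ka^2$ is either an eigenvalue of $-\Delta$ or a
point of its resolvent set. By \eqref{eq:PL}, the map $\psi\mapsto\ul\psi$
identifies $\Ker(-\Delta+\ka^2)$ with the space of solutions of
\begin{equation}\label{eq:secular}
c=Pc,\qquad P\Lambda c=Lc.
\end{equation}

(i) For $\psi\in\Dom\Delta$, integration by parts and \eqref{eq:PL} give
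\[
\langle\psi,-\Delta\psi\rangle=\|\psi'\|^2+\langle\ul\psi,\ul\psi'\rangle
=\|\psi'\|^2-\langle\ul\psi,L\ul\psi\rangle .
\]
So $\langle\ul\psi,L\ul\psi\rangle>0$ for every $\psi\neq0$ in the span of the
eigenfunctions with negative eigenvalues. This span therefore has dimension at
most $n_+(\cM)$. If $\cI=\emptyset$, then $\Lambda=\ka\1$ and
\eqref{eq:secular} is equivalent to $Lc=\ka c$, which gives equality.

(ii) The blocks \eqref{eq:Lambda} have the eigenvalues $\ka$,
$\ka\tanh(\ka a_i/2)$, and $\ka\coth(\ka a_i/2)$. If $-\ka^2$ is an eigenvalue
of $-\Delta$ and $c$ is a unit vector solving \eqref{eq:secular}, then
\[
\ka\tanh(\ka a/2)\leq\langle c,\Lambda c\rangle=\langle c,Lc\rangle
\leq\|L_+\|.
\]
The left side is strictly increasing in $\ka$, so $\ka\leq s$.
\end{proof}

We claim no novelty for this section. The reduction \eqref{eq:secular} is used
in \cite{BL} to count the negative eigenvalues exactly, and in \cite{Hussein},
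together with the eigenvalues of $\Lambda$, to estimate each of them.

\section{An Example}\label{sec:example}

Consider the standard boundary conditions: at each vertex the values of $\psi$
agree and its inward derivatives sum to zero. For every $\mu>0$ they are
equivalent to \eqref{eq:fixed} with
\[
N_{pq}=\frac{1}{\mu\deg(v)}\quad\text{if $p$ and $q$ are attached to $v$},
\qquad N_{pq}=0\quad\text{otherwise}.
\]
The reflection coefficient $2/\deg(v)-1$ in $\fS$ is negative as soon as
$\deg(v)\geq3$, so the expansion in \cite{KS} has terms of both signs even
here. In our series, the rows of $\mu N$ sum to $1$, and those of $D$ sum to
$\mu-\ka$ or to $\mu-\ka\tanh(\ka a_i/2)$. All row sums of $ND$ are thus
smaller than $1$. Hence \eqref{eq:series} converges, and $r(x,y)>0$, for every
$\ka>0$.

If the graph is a single tadpole of length $a$, then
$(ND)^nN=\cosh(\ka a)^{-n}N$, and
\[
r(0,0)=\frac{\tanh(\ka a)}{2\ka}\sum_{n=0}^\infty\cosh(\ka a)^{-n}
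=\frac{\coth(\ka a/2)}{2\ka}.
\]
This is the familiar diagonal value of Green's function on a circle of length
$a$.

\end{document}
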